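# CORRECTIONS TO SCALING IN DILUTE SOLUTIONS OF FLEXIBLE POLYMERS: FLUCTUATING HYDRODYNAMIC INTERACTION

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

The size of a dissolved polymer is often inferred from its intrinsic viscosity or its diffusion coefficient. The conversion rests on universal ratios, such as the Flory–Fox constant. Molecular theories obtain these ratios by calculating with chains of $N$ beads and extrapolating to $N\to\infty$, so the outcome depends on the form assumed for the leading correction. The universal predictions for theta solvents reviewed by Prakash [1] take this correction to be of order $N^{-1/2}$. That form was derived for averaged hydrodynamic interaction and assumed when fluctuations were included.

This paper proves that the $N^{-1/2}$ law fails for the Hookean chain when hydrodynamic interaction is treated without approximation. Doubling the bead radius changes both the viscosity and the diffusion coefficient by a relative amount of at least $N^{-1/2+\vartheta}$, where $\vartheta>0$ is an absolute constant. A common long chain limit must therefore be approached with an exponent strictly smaller than $1/2$.

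Section 2 describes the model, the earlier work and the result. Section 3 collects estimates on equilibrium configurations, and Section 4 contains the main construction and the proof.

## 2. TRANSPORT PROPERTIES OF BEAD-SPRING CHAINS

### 2.1. The model

We set $k_BT$, the spring constant and the solvent viscosity equal to one. The beads are at $r_0,\dots,r_m$, with $N=m+1$. At equilibrium the connector vectors $Q_j=r_j-r_{j-1}$ are independent standard Gaussian vectors. Equilibrium averages are written $\langle\cdot\rangle$.

The mobility matrix $M(a,s)$ has the blocks

$$M_{\nu\mu}=s\,\delta_{\nu\mu}\mathbf 1+\int\frac{d^3q}{(2\pi)^3}\,e^{iq\cdot(r_\nu-r_\mu)}\,\frac{\mathbf 1-\hat q\hat q}{q^2}\Big(\frac{\sin qa}{qa}\Big)^2 .\tag{1}$$

For $s=0$ this is the Rotne–Prager–Yamakawa matrix used in simulations [2,3], with bead radius $a$ and $h^*=a/\sqrt\pi$. Taking $s>0$ lowers the bead friction, $1/\zeta=s+1/6\pi a$, without changing the interaction between beads. The blocks are bounded, and differ from the Oseen–Burgers tensor by $O(|r_\nu-r_\mu|^{-3})$ at large separation.

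### 2.2. Viscosity and diffusion coefficient

For a function $F$ of the connector vectors, let $\partial F=(\partial F/\partial Q_j)$. Its gradient with respect to the bead positions is $\nabla F=B\,\partial F$, where $(B\phi)_\nu=\phi_\nu-\phi_{\nu+1}$ and $\phi_0=\phi_{m+1}=0$. The Rouse matrix is $A=B^TB$.

Let $S=\sum_jQ_j^xQ_j^y$. The Green–Kubo expressions for the zero shear rate viscosity per chain, $\eta=\eta_{p,0}/n_p$, and the long time diffusion coefficient $D$ have the standard variational forms (see Fixman [4])

$$\eta=\sup_F\big\{2\langle SF\rangle-\langle\nabla F\cdot M\nabla F\rangle\big\},\qquad D=\inf_F\big\langle(e/N+\nabla F)\cdot M(e/N+\nabla F)\big\rangle .\tag{2}$$

Here $e$ is a unit vector, the same on every bead, and $F$ and $\partial F$ are square integrable. The radius of gyration does not depend on $M$. Statements about $\eta$ and $D$ thus carry over to the ratios $U_{\eta R}\propto\eta/R_g^3$ and $U_{RD}\propto R_gD$.

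### 2.3. The approach to the long chain limit

Kirkwood's approximation is the choice $F=0$ in equation (2). In it the term $s$ adds $s/N$ to a diffusion coefficient of order $N^{-1/2}$, which is the simplest source of the $N^{-1/2}$ law. Öttinger [5] obtained the leading corrections for consistently averaged hydrodynamic interaction, including a special value $h^*\approx0.24$ at which they are reduced. The same order of correction was assumed for the Gaussian and twofold normal approximations [1,6]. Dünweg et al. [7] analysed the corrections to the Kirkwood radius in detail.

For the exact model, the best available long chain values come from extrapolated simulations [8–10]. They show, for example, that $D$ lies about 9% below Kirkwood's value for long Gaussian chains [10]. Slow draining crossovers have also been emphasised for semi-flexible chains [11]. I know of no earlier rigorous result on the correction exponent of the exact model.

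**Theorem.** *There is an absolute constant $\vartheta>0$ with the following property. Let $(M_1,M_2)$ be either*

*(i) $\big(M(a,s_1),M(a,s_2)\big)$ with $0\le s_1<s_2$, or*

*(ii) $\big(M(2a,0),M(a,0)\big)$,*

*where $a>0$. Then for all sufficiently large $N$ the corresponding transport coefficients satisfy*

$$\eta_1\ge\big(1+N^{-1/2+\vartheta}\big)\,\eta_2,\qquad D_1\le\big(1-N^{-1/2+\vartheta}\big)\,D_2 .\tag{3}$$

Consequently, if $U_{\eta R}$ (or $U_{RD}$) tends to the same positive limit in the two models with errors $O(N^{-\Delta})$, then $\Delta\le\frac12-\vartheta$. For a given limit, at most one member of any sequence $h^*,2h^*,4h^*,\dots$ can converge at the rate $N^{-1/2}$.

The idea of the proof is as follows. The sensitivity to bead friction is measured by the mean square of the optimal force distribution in equation (2). This distribution is orthogonal to the velocities $M\nabla G$ induced by suitable internal forces. It must therefore be large if those velocities can imitate the imposed flow accurately. We construct such a $G$ by cancelling the remaining velocity on successively smaller length scales.

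The iteration is in the spirit of Nash's [12]. The growing unevenness of the force is analogous to the multifractality of harmonic measure on a frozen Brownian path, proved by Lawler [13]. Neither result is used.

## 3. EQUILIBRIUM CONFIGURATIONS

The construction is applied to sub-chains as well as to the whole chain. Its estimates must therefore depend on the number of length scales involved, and not on the number of beads.

Let $n$ be a large integer and $m\ge2^{3n}$. With $\hat m$ the largest power of two not exceeding $m$, put

$$L_k=2^{-k}\hat m,\qquad \ell_*=L_{3n},\qquad \alpha=\ell_*^{1/2}.$$

The letter $C$ denotes absolute constants, and $X\lesssim Y$ means $X\le n^CY$. We write $|\cdot|$ for the Euclidean norm over all indices, and $\|\cdot\|$, $\|\cdot\|_4$ for its $L^2$ and $L^4$ averages.

An interval $V=(t,t+\lambda]$ is a set of springs. It is *dyadic* if $\lambda$ is a power of two dividing $t$. Its sub-chain has the beads $t,\dots,t+\lambda$, while "$\nu\in V$" and $1_V$ refer to the beads $t+1,\dots,t+\lambda$.

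### 3.1. Typical configurations

Until Section 4.4 we use an auxiliary mobility $M_\alpha$ with blocks $\Omega_\alpha(r_\nu-r_\mu)$. It is given by equation (1) with $s=0$ and the last factor replaced by $\exp(-\alpha^2q^2/2)$. For $\alpha'\ge\alpha$ and $j=0,1,2$,

$$|\nabla^j\Omega_{\alpha'}(x)|\le C(\alpha+|x|)^{-1-j},\qquad|\Omega_{\alpha'}(x)-\Omega_\alpha(x)|\le C\alpha'(\alpha+|x|)^{-2}.\tag{4}$$

Let $\mathcal G$ be the set of configurations for which

$$|r_\mu-r_\nu|\le n^2(|\mu-\nu|+\ell_*)^{1/2}\ \text{ for all }\mu,\nu,\qquad\sup_x\sum_\nu(\alpha+|x-r_\nu|)^{-2}\le n^{10}.\tag{5}$$

On $\mathcal G$, Schur's test shows that the matrix $g_{\nu\mu}=(\alpha+|r_\nu-r_\mu|)^{-2}$ has norm at most $n^{10}$.

**Lemma 1.** *The complement of $\mathcal G$ has probability at most $\exp(-n^3)$.*

*Proof.* Consider the $2^{O(n)}$ beads whose indices are multiples of $\ell_*$. The first condition follows from Gaussian tails for these beads and the maximal inequality between them.

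From any starting point, the sum in the second condition has mean at most $\sum_{\nu\le m}C/(\ell_*+\nu)\le Cn$. By the Markov property its $k$th moment is at most $k!(Cn)^k$. Apply this on both sides of a selected bead. The sum centred on that bead then exceeds $n^5$ with probability at most $C\exp(-n^4/C)$. By the first condition, replacing a general $x$ by the nearest selected bead costs a factor of at most $Cn^4$. ∎

Pathwise estimates will be written out only on $\mathcal G$. Off $\mathcal G$, the bounds $|\Omega_{\alpha'}|\le C/\alpha$ and $g_{\nu\mu}\le1/\ell_*$ give the same norm estimates with $n^C$ replaced by $2^{Cn}(1+m^{-1/2}\max|r_\nu-r_0|)$. By Hölder's inequality, the complement contributes at most $2^{Cn}\exp(-n^3/8)$ times the corresponding $L^4$ norm.

Every $L^2$ bound below is accompanied by an $L^4$ bound that is larger by at most $2^{Cn^2}$. These contributions therefore have relative size less than $2^{-10n}$, and are omitted.

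### 3.2. Smooth functions of the configuration

The eigenvalues of $A^{1/2}$ are $\omega_p=2\sin(p\pi/2N)$, and its normalised eigenvectors have entries bounded by $\sqrt{2/N}$. Smoothness on a scale of $\ell\ge\ell_*$ springs is measured by

$$|\phi|_\ell^2=\ell\,\phi\cdot A^{1/2}\phi+\ell^2\,\phi\cdot A\phi,\qquad\|F\|_\ell^2=\big\langle F^2+|\partial F|_\ell^2+|\partial^2F|_\ell^2\big\rangle .$$

The Hessian is measured in the tensor product norm. A subscript $V$ indicates that the Rouse matrix $A_V$ of the sub-chain $V$ is used.

For $\ell\le L$, and for $\phi_V$ supported in disjoint intervals $V$,

$$|\phi|_\ell^2\le\frac\ell L|\phi|_L^2,\qquad|B\phi|\le\frac{|\phi|_\ell}\ell,\qquad\max_j|\phi_j|^2\lesssim\frac{|\phi|_L^2}L,\qquad\Big|\sum_V\phi_V\Big|_\ell^2\le2\sum_V|\phi_V|_{\ell,V}^2.\tag{6}$$

The third inequality is Cauchy–Schwarz in the Rouse modes. The fourth follows from $A\le2\bigoplus A_V$, with the gaps counted as further intervals, and operator monotonicity of the square root.

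Given a symmetric matrix $0\le\Theta\le1$ acting on the spring index, let $Q'=\Theta Q+(1-\Theta^2)^{1/2}\tilde Q$, with $\tilde Q$ an independent copy of $Q$. The Mehler operator $\Gamma_\Theta F=\langle F(Q')\,|\,Q\rangle$ is self-adjoint and contracts every $L^p$ [14]. Differentiation and the Hermite expansion give

$$\partial\,\Gamma_\Theta F=\Theta\,\Gamma_\Theta\partial F,\qquad\|F-\Gamma_\Theta F\|^2\le\langle\partial F\cdot(1-\Theta)\partial F\rangle .\tag{7}$$

Write $T_L$ for the case $\Theta=\exp(-LA^{1/2})$, and put $K=\min(A^{1/2},1/\ell_*)$. For $L\ge\ell_*$,

$$\|F-T_LF\|^2\le L\,\|K^{1/2}\partial F\|^2,\qquad\|T_LF\|_L\le C\|F\|,\tag{8}$$

and the second bound also holds in $L^4$. To obtain it, integrate by parts in $\tilde Q$, apply Bessel's inequality at fixed $Q$, and use $e^{2L\omega}-1\ge L\omega+L^2\omega^2$.

### 3.3. The velocity induced by internal forces

Internal forces sum to zero, so the velocity they induce is controlled by the variation of the mobility along the chain. The next lemma expresses this through pointwise gradients of the kind introduced by Hajłasz [15].

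**Lemma 2.** *Let $\phi$ be supported in an interval $V$, and let $\ell\ge\ell_*$. There is a sequence $Y\ge0$ on the sub-chain, depending only on $\phi$, with $|Y|\lesssim\ell^{-1/2}|\phi|_{\ell,V}$ and the following property on $\mathcal G$. Whenever $|U_\mu-U_{\mu'}|\le|r_\mu-r_{\mu'}|(\gamma_\mu+\gamma_{\mu'})$ on the sub-chain, with $\gamma\ge0$,*

$$\Big|\sum_\mu(B\phi)_\mu U_\mu\Big|\le\sum_\mu\gamma_\mu Y_\mu .$$

*Proof.* Split $\phi$ into $O(n)$ spectral bands $\phi^L$ of $A_V^{1/2}$. For dyadic $L>\ell_*$ the band is $1/2L<\omega\le1/L$, and for $L=\ell_*$ it is $\omega>1/2\ell_*$.

Take a partition of unity $\chi_i$ with supports of length $2L$ and slopes at most $C/L$. Each force $f^i=B(\chi_i\phi^L)$ has zero sum, so we may subtract from $U$ its mean over the beads on which $f^i$ acts. By (5), the contribution of $f^i$ is at most

$$Cn^2\sqrt L\sum_\mu\gamma_\mu\big(|f^i_\mu|+\text{mean}\,|f^i|\big),$$

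the sum and the mean being over those beads. Adding these bounds defines $Y$. The band $L$ contributes $\lesssim\sqrt L\,(|B\phi^L|+|\phi^L|/L)\lesssim\ell^{-1/2}|\phi|_{\ell,V}$ to $|Y|$. ∎

By (4), $U_\mu=\Omega_{\alpha'}(r_\nu-r_\mu)$ qualifies with $\gamma_\mu=Cg_{\nu\mu}$. Hence, for disjoint intervals and $\alpha'\ge\alpha$,

$$\sum_\nu\Big(\sum_V|(M_{\alpha'}B\phi_V)_\nu|\Big)^2\lesssim\sum_V|Y^V|^2\lesssim\frac1\ell\sum_V|\phi_V|^2_{\ell,V}.\tag{9}$$

A *field* is a random sequence of vectors $w_0,\dots,w_m$, extended by zero. Its roughness is the seminorm

$$[w]^2=\sum_\nu\|K^{1/2}\partial w_\nu\|^2+\sup_{h\ge1}\frac{\|w_{\cdot+h}-w\|^2}{h+\ell_*}.$$

We say that $w$ has *size* $\sigma$ and *depth* $k$ if

$$\|w\|\le\sigma\sqrt m,\qquad[w]\le\sigma\sqrt{m/L_k},\qquad\|w\|_4\le2^{n(k+1)}\sigma\sqrt m.\tag{10}$$

**Lemma 3.** *Suppose $\|G\|_\ell\le X$, with the corresponding $L^4$ norm at most $2^{Cn^2}X$. Let $v=M_{\alpha'}\nabla G$, or its restriction to an interval of beads, where $\alpha'\ge\alpha$. Then $\|v\|\lesssim X/\sqrt\ell$ and $[v]\lesssim X/\ell$.*

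*Proof.* The first bound is (9). For the second, put $f=\nabla G$, so that $\|f\|\le X/\ell$.

When $\partial$ acts on $f$, apply (9) to each column of the Hessian and use $K\le A^{1/2}$. When $\partial$ acts on the mobility, it produces $\nabla\Omega_{\alpha'}(r_\nu-r_\mu)$ times the indicator $1_I$ of the springs between $\mu$ and $\nu$. In Rouse modes,

$$|K^{1/2}1_I|^2\le C\sum_p\frac{\min(\omega_p,1/\ell_*)}{N\omega_p^2}\le Cn,$$

so this term is $\lesssim|f|$ by Schur's test.

Finally, (4) and (5) give

$$|v_{\nu+h}-v_\nu|\lesssim(h+\ell_*)^{1/2}\sum_\mu(g_{\nu\mu}+g_{\nu+h,\mu})|f_\mu|$$

when both beads lie in the interval. At most $2h$ other values of $\nu$ contribute, and for them $|v_\nu|\lesssim|f|$ by Cauchy–Schwarz. ∎

## 4. HYDRODYNAMIC INTERACTION

We first show that internal forces on a single length scale can cancel a small part of a uniform velocity. Such forces are then combined over many scales.

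### 4.1. Elements and correctors

For smooth $\Psi$ with compact support in $(0,1)$, define

$$\mathcal I(\Psi)=\iint_{\mathbb R^2}\Psi''(x)\,\frac{(\Psi(y)-\Psi(x))^2}{|y-x|^{3/2}}\,dx\,dy .$$

This cubic form does not vanish identically. Take nonzero $\Psi_1\ge0$ and $\Psi_2$ with disjoint supports, and let $u=\Psi_1*|\cdot|^{-3/2}$. The coefficient of $\epsilon^2$ in $\mathcal I(\Psi_1+\epsilon\Psi_2)$ is

$$\int\Psi_2^2\,u''-2\int\Psi_2\Psi_2''\,u=2\int(\Psi_2')^2\,u>0 .$$

We may therefore fix $\Psi$ with $\mathcal I(\Psi)>0$ and $\int(\Psi')^2=1$.

For a dyadic interval $I=(t,t+\ell]$, let $\psi_I$ be the unit vector proportional to $\Psi((j-t)/\ell)-\Psi((j-1-t)/\ell)$, and put $\xi_I=\sum_j\psi_{I,j}Q_j$. The entries of $\psi_I$ sum to zero, so varying $\xi_I$ moves only the beads interior to $I$.

Let $P_\ell$ project orthogonally to all the $\psi_I$ of length $\ell$. The reflection $R_\ell=2P_\ell-1$ reverses all the corresponding $\xi_I$. Summation by parts gives

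$$|(1-P_\ell)\phi|\le C\ell|B\phi|,\qquad|B(1-P_\ell)\phi|\le C|B\phi|.\tag{11}$$

Since $\phi\cdot A^{1/2}\phi\le|\phi||B\phi|$, it follows that $|P_\ell\phi|_\Lambda\le C|\phi|_\Lambda$ for $\Lambda\ge\ell$.

An *element* of depth $j\le n$, size $b$ and clearance $\beta$ is a scalar function $G=\sum_Vc_VG_V$ with the following properties, where $\ell=L_j$.

1. The *cells* $V$ are distinct dyadic intervals of a common length $\lambda\ge\ell$. They lie at least $\Lambda=2^\beta\lambda$ from both chain ends.
2. $G_V$ depends only on the springs in $V$, and is odd under $R_\ell$.
3. $c_V$ depends only on $P_\ell Q$. It does not depend on the springs in $V$ or within $\Lambda$ of $V$.
4. $\sum_V\|c_V\|_\Lambda^2\|G_V\|_{\ell,V}^2\le b^2m\ell$. The same holds for the $L^4$ norms with $b$ replaced by $2^{n(j+1)}b$.

**Lemma 4.** *An element satisfies*

$$\|G\|_\ell\le Cb\sqrt{m\ell},\qquad\Big\langle\Big|\sum_VG_V\,\partial c_V\Big|_\ell^2\Big\rangle\le2^{-\beta}b^2m\ell,\qquad\langle SG\rangle=0 .$$

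*Proof.* Expand $G$, $\partial G$ and $\partial^2G$ by the product rule. The two factors in each term are independent. Terms with $G_V$ undifferentiated are orthogonal for different cells, as is seen by reversing the $\xi_I$ in one cell. Terms with $G_V$ differentiated have disjoint supports in that index. The first two claims now follow from (6). The last holds because $R_\ell$ preserves $S$ and the equilibrium distribution, while $G$ is odd. ∎

An $(n,\theta,\beta)$-*corrector* is a finite family of elements $G^i$ of clearance $\beta$, with depths $j_i$, sizes $b_i$ and Cartesian labels $\iota(i)\in\{1,2,3\}$, such that for every constant vector $e$

$$\Big\|e-M_\alpha\nabla\sum_ie_{\iota(i)}G^i\Big\|\le2^{-\theta n}|e|\sqrt m,\qquad\sum_ib_i2^{\theta j_i}\le2^{\beta/400}.\tag{12}$$

We call $(n,\theta,\beta)$ *attainable* if a corrector exists whenever $m\ge2^{3n}$ is a power of two.

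### 4.2. A single length scale

**Lemma 5.** *There is a constant $C_1$ such that $(n,n^{-C_1},\beta)$ is attainable for all large $n$ and $n/3\le\beta\le n/2$.*

*Proof.* Let $\ell=L_n$, and take as cells all dyadic intervals of length $\ell$ lying at least $2^\beta\ell$ from the ends. With $p(\xi)=(|\xi|^2-5)\xi$, put

$$G^\iota=t\ell\sum_Vp_\iota(\xi_V),\qquad\iota=1,2,3 .$$

These are elements of size $Ct$.

For $|e|=1$, the gradient $\partial_\xi(e\cdot p)$ has mean $(y\cdot y)e+2(e\cdot y)y$ when $\xi$ is shifted by $y$. Let $\Psi_\nu=\sum_{j\le\nu}\psi_{V,j}$. Completing the square gives

$$\big\langle e^{iq\cdot(r_\nu-r_\mu)}\,\partial_\xi(e\cdot p)\big\rangle=-(\Psi_\nu-\Psi_\mu)^2\big(q^2e+2(e\cdot q)q\big)\,e^{-q^2|\nu-\mu|/2}.$$

The transverse projection in $\Omega_\alpha$ removes the term parallel to $q$. The mean velocity induced by one cell, summed over all beads, is therefore

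$$\frac23\,t\ell\,e\sum_{\mu,\nu}\frac{(\Psi_{\mu+1}-2\Psi_\mu+\Psi_{\mu-1})(\Psi_\nu-\Psi_\mu)^2}{\{2\pi(|\nu-\mu|+\alpha^2)\}^{3/2}}=\frac{2\,\mathcal I(\Psi)+o(1)}{3(2\pi)^{3/2}}\,t\ell\,e .$$

This is a Riemann sum. Indeed $\ell\to\infty$, $\alpha^2/\ell\to0$, the chain extends at least $2^\beta\ell$ on both sides, and the rescaled summand is bounded by $C\min(|x-y|^{1/2},|x-y|^{-3/2})$.

Thus $v=M_\alpha\nabla\sum_\iota e_\iota G^\iota$ satisfies $\langle e\cdot v\rangle\ge c_0tm$ for an absolute $c_0>0$. Lemmas 3 and 4 give $\|v\|^2\le n^Ct^2m$. With $t=c_0n^{-C}$,

$$\|e-v\|^2\le m+1-c_0tm\le(1-c_0t/2)\,m,$$

which proves (12) for large enough $C_1$. ∎

Fluctuations are essential here. If the mobility were replaced by its average, the mean velocity induced by these forces would vanish.

### 4.3. Many length scales

The exponent in Lemma 5 tends to zero as $n$ grows. The following proposition passes from a corrector with few scales to one with many, losing only a small fraction of the exponent.

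**Proposition 6.** *Let $n$ be large and $J=J(n)=\lceil\log^2n\rceil$. Suppose that $(n',\theta',\beta)$ is attainable, with*

$$J/5\le\beta\le J/2,\qquad\beta\le n'\le\sqrt n,\qquad n^{-1/4}\le\theta'\le10^{-4}.$$

*Put $\theta=\theta'n'/(n'+5J)$. For any $m\ge2^{3n}$ and any field $w$ of size $\sigma$ and depth $0$, there is a finite sum $G$ of elements of clearance $J$ such that*

$$\|w-M_\alpha\nabla G\|\le\sigma\,2^{-\theta(n-2\sqrt n)}\sqrt m,\qquad\sum b\,2^{\theta j}\le\sigma\,2^{J/500}.\tag{13}$$

*The last sum runs over the sizes and depths of the elements. In particular, $(n,\theta(1-3/\sqrt n),J)$ is attainable.*

*Proof.* Assign the *cost* $\sigma2^{\theta k}$ to a field of size $\sigma$ and depth $k$. We show that if $k\le n-3J-n'$, subtracting an induced velocity leaves a sum of deeper fields whose total cost is no larger.

**Step 1: local coefficients.** Put $L=L_{k+J}$, $\Lambda=L_{k+2J}$ and $\lambda=L_{k+3J}$. The *windows* $W$ are the dyadic intervals of length $\lambda$ lying at least $\Lambda$ from the ends. Let $\bar w_W$ be the mean of $w$ over $W$, so that $\sum_W\lambda\|\bar w_W\|^2\le\sigma^2m$.

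Let $\chi_W$ be a function of the spring index that vanishes within $\Lambda$ of $W$, equals one beyond $2\Lambda$, and is linear in between. For dyadic $\ell\le\lambda$, define

$$c_W=\Gamma_{\chi_W}T_L\bar w_W,\qquad c_W^\ell=\Gamma_{P_\ell}c_W,\qquad c=\sum_W1_Wc_W .$$

Neither $c_W$ nor $c_W^\ell$ depends on the springs within $\Lambda$ of $W$. All the operations are contractions, so $\|c\|\le\sigma\sqrt m$.

Using $\Lambda A^{1/2}\le1+\Lambda^2A$ and (6),

$$|(1-\chi_W)\phi|_\Lambda^2\le C\Lambda\max|\phi_j|^2+C\Lambda^2|B\phi|^2\lesssim|\phi|_\Lambda^2 .$$

Equations (7), (8) and (11) then give

$$\|c_W\|_\Lambda+\|c_W^\ell\|_\Lambda\lesssim\|\bar w_W\|,\qquad\|c_W^\ell-c_W\|\lesssim\frac\ell\Lambda\|\bar w_W\|.\tag{14}$$

The difference $w-c$ arises from four operations. Their contributions to $\|w-c\|^2$ are bounded as follows.

- Dropping the beads near the ends gives $C\Lambda[w]^2$, because $w$ is extended by zero.
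- Averaging over windows gives $C\lambda[w]^2$.
- Applying $T_L$ gives $CL[w]^2$, by (8).
- Applying $\Gamma_{\chi_W}$ gives $\lesssim(\Lambda/L)\sigma^2m$, by (6)–(8).

Since $c$ is constant on windows, (14) also bounds its roughness. Altogether,

$$\|w-c\|\lesssim2^{-J/2}\sigma\sqrt m,\qquad[w]+[c]\lesssim\sigma\sqrt{m/\lambda}.\tag{15}$$

**Step 2: new elements.** Each window has $\lambda\ge2^{2n}\ge2^{3n'}$ springs. Place the same $(n',\theta',\beta)$-corrector on every window. Its elements $G_W^i$ have scales $\ell_i=2^{-j_i}\lambda$, and its auxiliary radius is $\alpha'=(2^{-3n'}\lambda)^{1/2}\ge\alpha$. Define

$$\mathbb G^i=\sum_W(c_W^{\ell_i})_{\iota(i)}\,G_W^i,\qquad v^i=\sum_W(c_W)_{\iota(i)}\,1_WM_{\alpha'}\nabla G_W^i .$$

By (14) and Lemma 4, $\mathbb G^i$ is an element whose cells are the windows. It has depth $k+3J+j_i\le n$, clearance $J$ and size $\lesssim\sigma b_i$. The $L^4$ conditions are checked in Step 5. The remaining velocity is

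$$w-\sum_iM_\alpha\nabla\mathbb G^i=(w-c)+\Big(c-\sum_iv^i\Big)+\sum_i\big(v^i-M_\alpha\nabla\mathbb G^i\big).\tag{16}$$

The coefficient $c_W$ is independent of the springs in $W$. Equation (12) can therefore be applied at fixed $c_W$, giving

$$\Big\|c-\sum_iv^i\Big\|\le2^{-\theta'n'}\sigma\sqrt m.\tag{17}$$

Lemma 3, the product rule and the same independence give

$$[v^i]+[M_\alpha\nabla\mathbb G^i]\lesssim\sigma b_i\sqrt{m/\ell_i}.\tag{18}$$

For the shifts in $[v^i]$, use the bounded overlap of shifted windows when $h\le\lambda$, and the bound $\|v^i\|\lesssim\sigma b_i\sqrt m$ when $h>\lambda$.

**Step 3: the error terms.** We claim that

$$\|v^i-M_\alpha\nabla\mathbb G^i\|\lesssim2^{-\beta/16}\sigma b_i\sqrt m.\tag{19}$$

Drop the index $i$ and the Cartesian label. The difference is, up to sign, the sum of

$$M_\alpha B\sum_WG_W\partial c_W^\ell,\qquad\sum_W(c_W^\ell-c_W)1_WM_{\alpha'}\nabla G_W,\qquad\sum_Wc_W^\ell1_W(M_\alpha-M_{\alpha'})\nabla G_W,$$

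and the interaction between windows,

$$\sum_Wc_W^\ell\,(1-1_W)M_\alpha\nabla G_W.\tag{20}$$

Measure these relative to $\sigma b\sqrt m$. The first is $\lesssim2^{-J/2}$ by Lemma 4 and (9). The second is $\lesssim2^{-J}$ by (14). The third is $\lesssim\alpha'/\sqrt\ell\le2^{-n'}$ by (4) and Schur's test. It remains to bound (20).

**Step 4: interaction between windows.** Write $G_W=\sum_{V\subset W}c_VG_V$, with cells of length $\lambda'$, and put $\Lambda'=2^\beta\lambda'$. By Lemma 4 and (9), the terms $G_V\partial c_V$ contribute $\lesssim2^{-\beta/2}$ in relative terms.

The rest of (20) is produced by $\phi_V=c_W^\ell c_V\partial G_V$. The associated sequences from Lemma 2 satisfy $\sum_V\|Y^V\|^2\lesssim\sigma^2b^2m$.

Let $x_V$ be the position of the first bead of the sub-chain $V$. Let $\hat r_\nu=r_{\lambda'\lfloor\nu/\lambda'\rfloor}$, and put $\rho=2^{\beta/4}\sqrt{\lambda'}$. Only pairs $(\nu,V)$ with $\nu$ outside the window of $V$ occur. Call such a pair *far* if $|\hat r_\nu-x_V|>\rho$, and *near* otherwise.

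*Far pairs.* On $\mathcal G$, both $|r_\nu-\hat r_\nu|$ and the diameter of a cell are at most $2n^2\sqrt{\lambda'}\le\rho/4$. Apply Lemma 2 to

$$U_\mu=\Omega_\alpha(r_\nu-r_\mu)+(r_\mu\cdot\nabla)\Omega_\alpha(\hat r_\nu-x_V).$$

By (4), this is allowed with $\gamma_\mu\lesssim2^{-\beta/4}g_{\nu\mu}$. Up to an error of relative size $\lesssim2^{-\beta/4}$, the velocity is therefore that of the dipoles

$$\mathcal D_V=\sum_j\phi_{V,j}Q_j,$$

contracted with $-\nabla\Omega_\alpha(\hat r_\nu-x_V)$. Lemma 2 with $U_\mu=r_\mu$ gives $|\mathcal D_V|\le C\sqrt{\lambda'}\,|Y^V|$.

Reversing the $\xi_I$ of scale $\ell$ inside $V$ changes the sign of $\mathcal D_V$. It leaves every other dipole, every $\hat r_\nu$ and every $x_{V'}$ unchanged. The dipole velocities of different cells are thus orthogonal in $L^2$. By (5), $\sum_{\nu\text{ far}}|\hat r_\nu-x_V|^{-4}\lesssim\rho^{-2}$. Their total squared norm is then

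$$\lesssim\frac{\lambda'}{\rho^2}\sum_V\|Y^V\|^2\lesssim2^{-\beta/2}\sigma^2b^2m .$$

*Near pairs.* Let $E_V$ be the event that $V$ belongs to a near pair. By (9), these pairs contribute a squared norm $\lesssim\sum_V\langle|Y^V|^21_{E_V}\rangle$.

On $E_V\cap\mathcal G$, at least $\rho^2$ consecutive beads outside $W$ lie within $4n^2\rho$ of $x_V$. There is room for them because $\rho^2\le\Lambda$. Hence

$$1_{E_V\cap\mathcal G}\lesssim\rho^{1/2}\sum_{\nu\notin W}|r_\nu-x_V|^{-5/2}.$$

For a bead to the right of $W$, write $r_\nu-x_V=Z+y_\nu$, where $Z$ is the sum of the $\Lambda'$ connector vectors immediately to the right of $V$. These springs lie in $W$, and neither $y_\nu$ nor $\phi_V$ depends on them. Averaging over them gives

$$\langle|Z+y_\nu|^{-5/2}\rangle_Z\le C\big(\sqrt{\Lambda'}+|y_\nu|\big)^{-5/2}\le C\Lambda'^{-1/4}(\alpha+|y_\nu|)^{-2}.$$

The sum over $\nu$ is controlled by (5), taken at $x=x_V+Z$. Beads to the left are treated in the same way. Thus

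$$\langle|Y^V|^21_{E_V}\rangle\lesssim(\rho^2/\Lambda')^{1/4}\|Y^V\|^2=2^{-\beta/8}\|Y^V\|^2,$$

up to the negligible contribution from outside $\mathcal G$. This proves (19).

**Step 5: the cost.** Since $\beta\ge J/5$, any factor $n^C$ is $2^{o(\beta)}$. By (12),

$$\sum_ib_i2^{j_i/2}\le2^{\beta/400+(1/2-\theta')n'}.$$

Equations (15) and (17)–(19) therefore identify the terms of (16) as fields with the following sizes and depths. In each case the extra depth $J$ absorbs the losses in the roughness.

| Term | Size | Depth |
|---|---|---|
| $w-c$ | $2^{-\beta/20}\sigma$ | $k+4J$ |
| $c-\sum_iv^i$ | $2^{-\theta'n'}\sigma$ | $k+4J+n'$ |
| $v^i-M_\alpha\nabla\mathbb G^i$ | $2^{-\beta/20}\sigma b_i$ | $k+4J+j_i$ |

The $L^4$ conditions hold as well. We have used only Markov operators, products of independent factors, sums over at most $2^{n+1}$ windows, and the mobility. The elements $G_W^i$ have $L^4$ bounds at most $2^{3n}$ times their $L^2$ bounds, because $n'^2\le n$. The reduction factors in the table exceed $2^{-n}$. The ratio of the $L^4$ bound to the $L^2$ bound thus grows by at most $2^{Cn}$, while the permitted ratio grows by at least $2^{3Jn}$.

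Since $\theta(n'+5J)=\theta'n'$, the ratio of the new total cost to the old is at most

$$2^{-\theta J}+2^{4\theta J-\beta/20}\big(1+2^{\beta/400}\big)\le2^{-\theta J}+2^{-\beta/25}\le1 .$$

The last inequality holds because $\theta\ge n^{-1/4}/26$, whereas $2^{-\beta/25}$ is smaller than every power of $1/n$.

Start with $w$ and repeat the construction on every field of depth at most $n-3J-n'$. The process ends after at most $n$ generations. The remaining fields have depth greater than $n-2\sqrt n$ and total cost at most $\sigma$, which gives the first bound in (13).

Each generation adds $\lesssim\sigma2^{3\theta J+\beta/400}$ to $\sum b2^{\theta j}$, which gives the second bound.

Finally, each constant Cartesian unit vector is a field of size $2$ and depth $0$. Applying (13) to all three gives a corrector, since $2\sqrt3\le2^{\theta\sqrt n}$ and $6\cdot2^{J/500}\le2^{J/400}$. ∎

**Corollary 7.** *There is an absolute $\theta_0\in(0,10^{-4}]$ such that, for all large $n$, the conclusion (13) holds with some $\theta\ge\theta_0$.*

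*Proof.* Fix a large $n_0$. For $n_0\le n\le n_0^2$, use Lemma 5 with $n'=J$ and $\beta=\lfloor J/2\rfloor$ in Proposition 6. This attains an exponent of at least $J(n_0^2)^{-C_1}/7$.

For $n>n_0^2$, proceed by induction with $n'=\lfloor\sqrt n\rfloor$ and $\beta=J(n')$. Each step multiplies the exponent by at least $1-n^{-1/3}$. Along the sequence $n,\lfloor\sqrt n\rfloor,\dots$ these losses sum to less than $1/2$.

The exponent therefore stays above $\theta_0=J(n_0^2)^{-C_1}/14$. For large $n_0$ this exceeds $n_0^{-1/2}$, so the hypothesis $\theta'\ge n^{-1/4}$ is preserved. ∎

### 4.4. Universal properties in theta solvents

We now return to the physical mobilities. Constants may henceforth depend on $a$, $s_1$ and $s_2$.

The difference $M_2-M_1$ in case (ii) degenerates when two beads coincide, so a weight is needed. Let $\mathcal N$ be the largest number of beads within $5a$ of any bead, and define

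$$\frac1{d_\nu}=C_a\mathcal N+2\sum_{\mu\ne\mu',\ |r_\mu-r_{\mu'}|\le1}\frac{\exp(-|r_\nu-r_\mu|)}{|r_\mu-r_{\mu'}|}.$$

**Lemma 8.** *If $C_a$ is large enough, there is $c>0$ such that for every configuration of distinct beads*

$$f\cdot(M_2-M_1)f\ge c\sum_\nu d_\nu|f_\nu|^2 .$$

*Proof.* Case (i) is immediate because $d_\nu\le1$. In case (ii), with $\hat f=\sum_\nu f_\nu e^{-iq\cdot r_\nu}$,

$$f\cdot(M_2-M_1)f=\int\frac{d^3q}{(2\pi)^3}\,\frac{\sin^4qa}{a^2q^4}\,\big|(\mathbf 1-\hat q\hat q)\hat f\big|^2 .$$

The balls of radius $d_\mu$ about the beads are disjoint. Also $d_\mu\le e^{5a}d_\nu$ whenever $|r_\mu-r_\nu|\le5a$.

Choose a smooth matrix field $\Phi$, supported in the unit ball, with divergence-free columns and $\Phi(0)=\mathbf 1$. Put

$$u(x)=\sum_\mu d_\mu\,\Phi\big((x-r_\mu)/d_\mu\big)f_\mu,\qquad\hat U=\sin^4(qa)\,\hat u .$$

Let $\Sigma=\sum d_\nu|f_\nu|^2$. Cauchy–Schwarz in Fourier space gives

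$$\Big(\sum_\nu f_\nu\cdot U(r_\nu)\Big)^2\le a^2\,f\cdot(M_2-M_1)f\int|\nabla^2u|^2\le C\,\Sigma\;f\cdot(M_2-M_1)f .$$

Now $\sin^4qa=\frac38-\frac12\cos2qa+\frac18\cos4qa$. The cosines are wave propagators. By Kirchhoff's formula, each maps $\Phi(\cdot/d_\mu)$ to a field bounded by $Cd_\mu$ and supported within distance $5a$. Hence

$$\sum_\nu f_\nu\cdot U(r_\nu)\ge\tfrac38\Sigma-C\mathcal N\max_\mu d_\mu\,\Sigma\ge\tfrac14\Sigma$$

for large $C_a$, and the lemma follows. ∎

*Proof of the Theorem.* Take $n=\lfloor\frac13\log_2\hat m\rfloor$, so that $1\le\alpha\le2$. Let $w$ be one of the two fields

$$w_\nu=e\qquad\text{or}\qquad w_\nu=m^{-1/2}(r_\nu^y-r_c^y)\,e_x,$$

where $r_c$ is the centre of mass. Both have depth $0$ and size $\lesssim1$. For the second, use the bound on $|K^{1/2}1_I|$ from Lemma 3.

Corollary 7 and Lemma 4 provide $G$ such that, with $z=w-M_\alpha\nabla G$,

$$\|z\|\le N^{1/2-\theta_0/3+o(1)},\qquad\|\nabla G\|\le N^{1/6+o(1)},\qquad\langle SG\rangle=0.\tag{21}$$

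The corresponding $L^4$ norms are at most $2^{Cn^2}$.

**Smoothing on the bead scale.** Let $\Theta=1-A/4$ and $\tilde G=\Gamma_\Theta G$, with $Q'$ as in Section 3.2. Then

$$\nabla\tilde G=\Pi\,\langle\nabla G(Q')\,|\,Q\rangle,\qquad\Pi=1-BB^T/4,$$

where $\Pi$ averages over neighbouring beads.

Since $1_I\cdot A1_I=2$ for every interval $I$, each bead separation differs between $Q$ and $Q'$ by a standard Gaussian vector. Given $Q'$, each separation in $Q$ has variance at least $1/2$ per component.

Let $\mathcal G'$ be the event that both configurations lie in $\mathcal G$ and all separations differ by at most $n^2$. Its complement has probability at most $3\exp(-n^3)$.

Set $Z=w(Q)-M_2(Q)\Pi\nabla G(Q')$. On $\mathcal G'$, the blocks of $M_2(Q)\Pi-M_\alpha(Q')$ are $\lesssim g_{\nu\mu}(Q')$. Therefore

$$|Z_\nu|\le|z_\nu|+n^C\Big(m^{-1/2}+\sum_\mu g_{\nu\mu}|\nabla_\mu G|\Big),$$

where the right side depends only on $Q'$.

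Moreover $\langle1_{\mathcal G'}/d_\nu(Q)\,|\,Q'\rangle\lesssim1$. Indeed, on $\mathcal G'$ we have $\mathcal N\lesssim1$ and $\exp(-|r_\nu-r_\mu|)\lesssim g_{\nu\mu}(Q')$. Only pairs $\mu,\mu'$ within $2n^2$ of each other in $Q'$ contribute, and each inverse distance has bounded conditional mean.

The complement of $\mathcal G'$ is negligible by Hölder's inequality, because $\langle d_\nu^{-5/2}\rangle\le N^C$. Jensen's inequality now gives, for $\tilde z=\langle Z\,|\,Q\rangle=w-M_2\nabla\tilde G$,

$$\Big\langle\sum_\nu|\tilde z_\nu|^2/d_\nu\Big\rangle\le N^{1-2\theta_0/3+o(1)}.\tag{22}$$

Also $\langle S\tilde G\rangle=\langle(\Gamma_\Theta S-S)G\rangle$, where $\Gamma_\Theta S-S=Q^x\cdot(\Theta^2-1)Q^y$. Integration by parts in $Q^x$ yields

$$|\langle S\tilde G\rangle|\le C\sqrt N\,\|\nabla G\|\le N^{2/3+o(1)}.\tag{23}$$

**The optimal forces.** Complete the gradients in the norm $\langle f\cdot M_2f\rangle^{1/2}$. By Lemma 8, the completion consists of vector fields and $f\mapsto\langle w\cdot f\rangle$ is continuous on it. Both extrema in (2) are therefore attained for $M_2$.

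For the optimal force $f$, put $\mathcal E=\langle f\cdot(M_2-M_1)f\rangle$. Using $f$ as a trial force for $M_1$ gives

$$\eta_1\ge\eta_2+\mathcal E\qquad\text{or}\qquad D_1\le D_2-\mathcal E,$$

respectively. By Lemma 8 and (22),

$$|\langle f\cdot\tilde z\rangle|\le\mathcal E^{1/2}N^{1/2-\theta_0/3+o(1)}.\tag{24}$$

**Diffusion.** Here $w=e$, $\langle f\cdot w\rangle=1$ and $\langle f\cdot M_2\nabla\tilde G\rangle=0$. Thus $\langle f\cdot\tilde z\rangle=1$, and (24) gives $\mathcal E\ge N^{-1+2\theta_0/3-o(1)}$. The choice $F=0$ shows that $D_2\le CN^{-1/2}$. Hence

$$\mathcal E/D_2\ge N^{-1/2+2\theta_0/3-o(1)}.$$

**Viscosity.** With the second field $w$, integration by parts gives $\langle SF\rangle=\sqrt m\,\langle w\cdot\nabla F\rangle$. The optimal force satisfies $\eta_2=\sqrt m\,\langle w\cdot f\rangle$ and $\langle f\cdot M_2\nabla\tilde G\rangle=\langle S\tilde G\rangle$, so that

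$$\eta_2/\sqrt m=\langle f\cdot\tilde z\rangle+\langle S\tilde G\rangle .$$

To bound $\eta_2$ from below, let $X$ be the first normalised Rouse mode and take $F=X^xX^y$. Then $\langle SF\rangle=1$ and

$$\langle\nabla F\cdot M_2\nabla F\rangle\le CN^{-3}\sum_{\mu,\nu}(1+|\mu-\nu|)^{-1/2}\le CN^{-3/2}.$$

Optimising over multiples of $F$ gives $\eta_2\ge N^{3/2}/C$. The term (23) is consequently negligible, and (24) yields

$$\mathcal E/\eta_2\ge\eta_2\,N^{-2+2\theta_0/3-o(1)}\ge N^{-1/2+2\theta_0/3-o(1)}.$$

Both inequalities in (3) follow with $\vartheta=\theta_0/2$. ∎

## 5. CONCLUSIONS

With fluctuating hydrodynamic interaction, the viscosity and the diffusion coefficient of a Hookean chain retain a dependence on bead friction that exceeds $N^{-1/2}$ by a power of $N$. The result holds for the standard Rotne–Prager–Yamakawa model and involves no closure approximation. An expansion in powers of $N^{-1/2}$ about a common limit, with or without logarithms, therefore cannot describe the exact universal ratios at both $h^*$ and $2h^*$.

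The proof gives only a very small $\vartheta$, and does not determine the true correction exponent or its amplitude. It therefore does not say how far published extrapolations are biased. It also neither assumes nor proves that the long chain limit exists, and it does not treat finite shear rates. It does show that the correction exponent has to be determined, rather than fixed at $1/2$, when exact simulation data are extrapolated.
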